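# A short proof of the existence of an endogenously complete equilibrium driven by a diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kramkov's theorem on the existence and characterization of complete Radner equilibria in a diffusion economy whose data are rough in space and analytic in time. The proof includes the static equilibrium and martingale representation steps, and it uses only textbook results. It needs no analytic semigroups, no interpolation theory, and no closure theorem for classes of utility functions. It also shows that the assumptions of Hölder continuity in time can be dropped.

## 1. Known results and what is new

Anderson and Raimondo [AR] proved the existence of endogenously complete equilibria when the state process is a Brownian motion. Hugonnier, Malamud and Trubowitz [HMT] and Riedel and Herzberg [RH] treated diffusions with smooth or analytic coefficients. Kramkov [K1] allowed a measurable drift, a uniformly continuous volatility, and time-dependent dividends, incomes and utilities. His main theorem is the subject of this paper.

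The only proof I know of that theorem is spread over three papers.

- [K2] constructs the static equilibria.
- [K1] proves that three classes of utility functions are convex cones closed under sup-convolution, and deduces the regularity of state prices.
- Kramkov and Predoiu [KP] prove a backward martingale representation theorem. They use analytic semigroups and non-autonomous evolution equations for analyticity in time, and interpolation spaces for continuity at maturity.

Later work does not replace this argument. Schwarz [S] quotes the parabolic theorem of [KP], and Kramkov and Pulido [KPu] obtain completeness for dense or generic sets of parameters.

The proof below rests on three simplifications.

1. **Analyticity in time comes from a Neumann series.** We deform time by $t\mapsto t+s\chi(t)$ and invert one bounded operator that depends analytically on $s$. This is Angenent's parameter trick [A], in the localized form of Escher, Prüss and Simonett [EPS].
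2. **Continuity at maturity is automatic.** We solve the pricing equation in $W^{1,2}_2$, whose trace space is exactly $H^1$. The rank argument needs nothing more.
3. **No theory of aggregate utilities is needed.** A min–max formula handles the terminal state price. One application of the implicit function theorem, to all agents at once, handles the intermediate state price.

The overall scheme, in which analyticity propagates a rank condition backward from maturity, is that of [AR, HMT, KP]. The exponential weight is taken from [KP]. The static step is Negishi's method [N], as in [D, K2]. No result of these papers on equilibrium or completeness is assumed.

## 2. The theorem

All given functions are Borel, and $N$ denotes a constant that may change from line to line. We use three algebras of functions.

- $\mathcal A$ consists of the functions $\phi(t,x)$ for which $t\mapsto\phi(t,\cdot)$ is a bounded analytic map $(0,1)\to L_\infty(\mathbb R^d)$.
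- $\mathcal A_{\exp}$ consists of the functions $\phi$ with $e^{-N|x|}\phi\in\mathcal A$ for some $N$.
- $\mathrm{Lip}_{\exp}$ consists of the locally Lipschitz functions $g(x)$ with $|g|+|\nabla g|\le e^{N(1+|x|)}$ a.e. for some $N$.

As usual, a weakly differentiable function with locally bounded gradient is identified with its locally Lipschitz version.

### The economy

The state process is a weak solution in $\mathbb R^d$ of
$$dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad t\in[0,1],\quad X_0\in\mathbb R^d,$$
and $(\mathcal F_t)$ is its completed filtration. The numéraire pays $\Psi$ at time 1. Stock $j=1,\dots,J$ pays the dividend rate $\theta^j$ and the terminal dividend $\Theta^j$, where
$$\Psi=G(X_1)e^{\int_0^1q(s,X_s)ds},\qquad \theta^j_t=f^j(t,X_t)e^{\int_0^tp^j(s,X_s)ds},\qquad \Theta^j=(GF^j)(X_1)e^{\int_0^1p^j(s,X_s)ds}.$$

Let $\mu=\mathbb P\otimes(dt+\delta_1)$ on the optional $\sigma$-field. A *consumption plan* is an optional process $c\ge0$ with integrable paths. Here $c_t$ is the consumption rate for $t<1$, and $c_1$ is the terminal consumption.

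Agent $m=1,\dots,M$ receives an income plan $\iota^m$ that is not $\mu$-a.e. zero. The total income $\iota=\sum_m\iota^m$ is
$$\iota_t=e^{h(t,X_t)}\quad(t<1),\qquad \iota_1=e^{H(X_1)}.$$
The agent's utility is $\mathbb U^m(c)=\int V^m(c)\,d\mu$, taken to be $-\infty$ if the negative part is not integrable, where
$$V^m_t(c)=e^{-\int_0^tr(s,X_s)ds}\,u^m(t,c,X_t)\quad(t<1),\qquad V^m_1(c)=e^{-\int_0^1r(s,X_s)ds}\,U^m(c,X_1).$$
In the variable $c$, both $u^m$ and $U^m$ are *Inada functions*. This means that they are strictly increasing, strictly concave and $C^1$ on $(0,\infty)$, with derivative decreasing from $\infty$ to $0$, and are extended to $c=0$ by their limits.

### Hypotheses

**(H1)** The functions $b,\sigma,\sigma^{-1}$ are bounded, and the entries of $b,\sigma$ lie in $\mathcal A$. The matrix $\sigma$ is uniformly continuous in $x$, uniformly in $t$.

**(H2)** We have $q,r,p^j\in\mathcal A$, $f^j\in\mathcal A_{\exp}$, and $G,F^j,H\in\mathrm{Lip}_{\exp}$. Moreover $G>0$, $|H|\le N(1+|x|)$, and the Jacobian matrix of $F=(F^j)$ has rank $d$ a.e.

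**(H3)** The derivatives $U^m_{cc}<0$ and $U^m_{cx^i}$ exist and are continuous, and
$$|U^m(1,x)|\le e^{N(1+|x|)},\qquad c|U^m_{cc}|+|U^m_{cx^i}|\le NU^m_c.$$

**(H4)** We have $|u^m(t,e^y,x)|\le e^{N(1+|x|+|y|)}$, and $h=h_1(t,x)+h_2(x)$ with $h_1\in\mathcal A$ and $|h_2|\le N(1+|x|)$. In addition, one of the following holds.

- **(a)** The functions $h$ and $u^1,\dots,u^M$ do not depend on $t$.
- **(b)** The derivatives $u^m_{ct}$ and $u^m_{cc}<0$ exist. If $\phi$ is any of $u^m_{ct}/u^m_c$, $cu^m_{cc}/u^m_c$, $u^m_c/(cu^m_{cc})$, then $(t,s)\mapsto(\phi(t,se^y,x))_{x,y}$ is an analytic map from a neighborhood of $(0,1)\times\{1\}$ to $L_\infty(\mathbb R^{d+1})$.

The assumptions of [K1] imply these. The main difference is that Hölder continuity in $t\in[0,1]$ is weakened throughout to boundedness.

### Equilibria

A *market* is an optional process $B>0$ together with a $J$-dimensional semimartingale $S$ such that
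$$B_1=\Psi,\qquad S^j_1=\frac{\Theta^j}{\Psi}+\int_0^1\frac{\theta^j_t}{B_t}\,dt.\tag{1}$$
It is *complete* if $S$ has exactly one equivalent martingale measure $\mathbb Q$. If $Z$ is the density process of $\mathbb Q$, the cost of a plan $c$ is
$$\mathbb E^{\mathbb Q}\Big[\int_0^1\frac{c_t}{B_t}\,dt+\frac{c_1}{B_1}\Big]=\int\frac ZB\,c\,d\mu.$$

An *Arrow–Debreu equilibrium* is an optional process $P>0$ together with plans $(c^m)$ such that $\sum_mc^m=\iota$ and, for each $m$:

- $\int Pc^m\,d\mu=\int P\iota^m\,d\mu<\infty$;
- $\mathbb U^m(c^m)$ is finite and is maximal among plans satisfying this budget constraint.

A *complete Radner equilibrium* is a complete market together with plans $(c^m)$ such that $(Z/B,(c^m))$ is an Arrow–Debreu equilibrium. By the cost formula, this is the definition in [K1]. These definitions depend on $B$, $P$ and the plans only up to $\mu$-null sets, and we identify them accordingly.

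### Pareto allocations

Let $\Sigma$ be the unit simplex in $\mathbb R^M$, and let $\Sigma^\circ$ be the set of its points with positive coordinates. For Inada functions $\phi^1,\dots,\phi^M$, $w\in\Sigma$ and $c>0$, put
$$\phi(c;w)=\sup\Big\{\sum_{m:\,w^m>0}w^m\phi^m(c^m):\ c^m\ge0,\ \sum_mc^m=c\Big\}.$$
Let $I^m$ be the inverse of $\phi^m_c$, with $I^m(\infty)=0$. The sum $\sum_mI^m(k/w^m)$ is continuous in $(k,w)$ and decreases strictly from $\infty$ to $0$ in $k>0$. Hence the system
$$\sum_m\pi^m=c,\qquad w^m\phi^m_c(\pi^m)=k\ \text{ if }w^m>0,\qquad \pi^m=0\ \text{ if }w^m=0\tag{2}$$
has a unique solution $(k,\pi)$. This solution is continuous in $(c,w)$, and measurable in any parameter on which the $\phi^m$ depend measurably. By concavity, $\pi$ attains the supremum and $k$ is a supergradient of $\phi(\cdot;w)$ at $c$. Since $k$ is continuous in $c$, we have $k=\phi_c(c;w)$.

Apply this to $(V^m)$ with $c=\iota$, and denote the solution of (2) by $(P(w),\pi(w))$. Define
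$$\Phi^m(w)=\int P(w)\big(\pi^m(w)-\iota^m\big)\,d\mu,\qquad \mathcal W=\{w\in\Sigma:\Phi^m(w)=0\text{ for all }m\},$$
$$Y_t(w)=\mathbb E[P_1(w)\Psi\mid\mathcal F_t],\qquad \frac{d\mathbb Q(w)}{d\mathbb P}=\frac{Y_1(w)}{Y_0(w)},\qquad B(w)=\frac{Y(w)}{P(w)}.$$
Let $S(w)$ be the $\mathbb Q(w)$-martingale with terminal value (1) for $B=B(w)$.

**Theorem.** *Under (H1)–(H4) these objects are well defined, and $\emptyset\ne\mathcal W\subset\Sigma^\circ$. The complete Radner equilibria are exactly $((B(w),S(w)),\pi(w))$ with $w\in\mathcal W$. In particular, a complete Radner equilibrium exists.*

## 3. Standard tools

We use four classical facts. None of them requires or yields analyticity. The spaces $W^{1,2}_p$, with one derivative in $t$ and two in $x$, are taken over $(0,1)\times\mathbb R^d$, and $H^1=H^1(\mathbb R^d)$.

**(F1)** Every local martingale is a constant plus a stochastic integral with respect to $W$. This follows from weak uniqueness for $X$; see [SV, Theorem 7.2.1] and [JS, Theorem III.4.29].

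**(F2)** Krylov's estimate [Kr1, §2.3] states that $\mathbb E\int_0^1|\phi(t,X_t)|\,dt\le N\|\phi\|_{L_{d+1}}$. In particular, a property that holds for Lebesgue-a.e. $(t,x)$ holds at $(t,X_t)$, $dt\otimes\mathbb P$-a.e.

**(F3)** Let $A=a^{ij}\partial_{ij}+a^i\partial_i+a^0$ be uniformly elliptic with bounded measurable coefficients. Suppose the $a^{ij}$ are uniformly continuous in $x$, uniformly in $t$. Then, for $1<p<\infty$, the operator $\partial_t+A$ is an isomorphism of $\{z\in W^{1,2}_p:z(1)=0\}$ onto $L_p$; see [Kr2, Chapter 5] or [Kr3].

If the right side lies in $L_2\cap L_p$, the solution lies in $W^{1,2}_2\cap W^{1,2}_p$. This follows by the method of continuity in the intersection spaces, starting from the heat equation.

**(F4)** The space $W^{1,2}_2$ embeds continuously in $C([0,1];H^1)$, and $z\mapsto z(1)$ maps it onto $H^1$ [LM, Chapter 1, §3].

We also use the analytic implicit function theorem in Banach spaces [De, §15] and the Knaster–Kuratowski–Mazurkiewicz (KKM) lemma. The latter says that closed sets $C_1,\dots,C_M\subset\Sigma$ have a common point if every $w\in\Sigma$ lies in some $C_m$ with $w^m>0$.

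## 4. Static equilibria

We begin with a min–max formula. If $\alpha\in\Sigma^\circ$, then in (2) we have $\alpha^mc\le\pi^m$ for some $m$. Therefore
$$\phi_c(c;w)\le\max_m w^m\phi^m_c(\alpha^mc),\quad\text{with equality for }\alpha=\pi/c\text{ when }w\in\Sigma^\circ.\tag{3}$$

By (H3), $\log U^m_c(e^y,x)$ is Lipschitz in $(y,x)$. Hence $U^m_c(e^y,x)\le e^{N(1+|x|+|y|)}$, and integration from $c=1$ gives a bound of the same form for $|U^m|$. Such a bound holds for $|u^m|$ by (H4), and for $u^m_c$ because $cu^m_c(c)\le2(u^m(c)-u^m(c/2))$. Taking $\alpha^m=1/M$ in (3), we get
$$u_c(t,e^y,x;w)+U_c(e^y,x;w)\le e^{N(1+|x|+|y|)},\qquad w\in\Sigma.\tag{4}$$

Let $X^*=\sup_t|X_t|$. The quantities $\sup_wP(w)$, $\iota$, $|V^m(\iota)|$, $\Psi$, $|\theta^j|$ and $|\Theta^j|$ are all bounded a.e. by $e^{N(1+X^*)}$. Since $b$ and $\sigma$ are bounded, $X^*$ has all exponential moments. Thus $\Phi$ is finite and, by dominated convergence, continuous on $\Sigma$. The martingale $Y(w)$ is well defined. So is $S(w)$, because, omitting $w$,
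$$Y_0\,\mathbb E^{\mathbb Q}\Big[\frac{|\Theta^j|}{\Psi}+\int_0^1\frac{|\theta^j_t|}{B_t}\,dt\Big]=\mathbb E\Big[P_1|\Theta^j|+\int_0^1P_t|\theta^j_t|\,dt\Big]<\infty.$$

**Lemma 1.** *We have $\emptyset\ne\mathcal W\subset\Sigma^\circ$. The Arrow–Debreu equilibria are exactly $(\kappa P(w),\pi(w))$ with $\kappa>0$ and $w\in\mathcal W$.*

*Proof.* Clearly $\sum_m\Phi^m=0$, and $\Phi^m(w)<0$ when $w^m=0$. Hence $\mathcal W\subset\Sigma^\circ$, and the sets $\{\Phi^m\ge0\}$ satisfy the KKM condition. Any common point of these sets lies in $\mathcal W$.

Let $w\in\mathcal W$. By concavity, every plan $c$ satisfies
$$V^m(c)\le V^m(\pi^m(w))+P(w)\big(c-\pi^m(w)\big)/w^m.$$
The case $c=\iota$, together with $V^m(\pi^m(w))\le V^m(\iota)$, shows that $V^m(\pi^m(w))$ is integrable. Integrating the inequality then shows that $\pi^m(w)$ is optimal.

Conversely, let $(P,(c^m))$ be an equilibrium. We claim that the ratio $V^m_c(c^m)/P$, which takes values in $(0,\infty]$, is a.e. constant. Otherwise there are $a,\varepsilon>0$ and disjoint optional sets $E_\pm$ of positive measure, on which $P$ is bounded, such that
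$$V^m_c(c^m+\varepsilon)>aP\ \text{ on }E_+,\qquad c^m>\varepsilon\ \text{ and }\ V^m_c(c^m-\varepsilon)<aP\ \text{ on }E_-.$$
Choose $\varepsilon_\pm\in(0,\varepsilon]$ so that $c=c^m+\varepsilon_+1_{E_+}-\varepsilon_-1_{E_-}$ costs the same as $c^m$. Then $V^m(c)-V^m(c^m)\ge aP(c-c^m)$, strictly on $E_\pm$. This contradicts optimality.

The constant is finite, since $c^m$ has positive cost. Take $w\in\Sigma^\circ$ with $w^m$ proportional to its reciprocal. Then $w^mV^m_c(c^m)=P/\kappa$ for all $m$ and some $\kappa>0$. Uniqueness in (2) gives $c^m=\pi^m(w)$ and $P=\kappa P(w)$. The budget constraints say that $w\in\mathcal W$. ∎

## 5. Regularity of the state price

**Lemma 2.** *For $w\in\Sigma^\circ$,*
$$K(x):=U_c(e^{H(x)},x;w)\in\mathrm{Lip}_{\exp},\qquad k(t,x):=u_c(t,e^{h(t,x)},x;w)\in\mathcal A_{\exp}.$$

*Proof.* By (3),
$$\log U_c(e^y,x;w)=\min_{\alpha\in\Sigma^\circ}\max_m\big[\log w^m+\log U^m_c(e^{y+\log\alpha^m},x)\big].$$
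The functions in brackets have a common Lipschitz constant in $(y,x)$, so the left side is Lipschitz. Since $H\in\mathrm{Lip}_{\exp}$ grows at most linearly, $K\in\mathrm{Lip}_{\exp}$.

By (4), $t\mapsto e^{-N|x|}k(t,x)$ is bounded in $L_\infty$. This settles case (a). In case (b), fix $t_0\in(0,1)$. It suffices to show that $k(t,\cdot)=k(t_0,\cdot)e^{\zeta(t)}$ near $t_0$, where $\zeta$ is an analytic map into $L_\infty$.

*Step 1: individual marginal utilities.* Let $\bar\pi^m(x)$ be the allocation (2) for the functions $u^m(t_0,\cdot,x)$ and $c=e^{h(t_0,x)}$. Put
$$\ell_m(t,\eta)(x)=\log\frac{u^m_c(t,e^\eta\bar\pi^m(x),x)}{u^m_c(t_0,\bar\pi^m(x),x)}.$$
We claim that $\ell_m$ is analytic near $(t_0,0)$ with values in $L_\infty(\mathbb R^d)$, and that $a_m:=-\partial_\eta\ell_m(t_0,0)$ satisfies $1/N\le a_m\le N$.

Write $\psi(t,y,x)=\log u^m_c(t,e^y,x)$. For each $(t,\eta)$ near $(t_0,0)$ and a.e. $(x,y)$,
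$$\psi(t,y+\eta,x)-\psi(t_0,y,x)=\int_{t_0}^t\psi_t(s,y,x)\,ds+\int_0^\eta\psi_y(t,y+s,x)\,ds,$$
because the derivatives exist everywhere and are essentially bounded. By (H4)(b) and termwise integration, the left side is analytic in $(t,\eta)$ with values in $L_\infty(\mathbb R^{d+1})$. The coefficient of $\eta$ is $\psi_y(t_0,\cdot,\cdot)$, which lies between $-N$ and $-1/N$.

The values of this map, and hence its Taylor coefficients, lie in the closed subspace of functions having a version continuous in $y$. On that subspace the norm is $\operatorname{ess\,sup}_x\sup_y|\cdot|$. The substitution $y=\log\bar\pi^m(x)$ is therefore a well-defined positive linear contraction from it into $L_\infty(\mathbb R^d)$. This proves the claim.

*Step 2: market clearing.* Since $L_\infty$ is a Banach algebra, the power series of $\ell_m$ also defines an analytic map of $(t,\eta)$ for small $\eta\in L_\infty$. The formula defining $\ell_m$ remains valid with $\eta=\eta(x)$. Indeed, for fixed $t$ and a.e. $x$, the series and the formula agree for all small rational $\eta$, hence for all small $\eta$.

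Put $\alpha^m=\bar\pi^me^{-h(t_0,\cdot)}$, so that $\alpha^m>0$ and $\sum_m\alpha^m=1$. Consider the following system for $(\eta_1,\dots,\eta_M,\zeta)\in L_\infty^{M+1}$:
$$\ell_m(t,\eta_m)-\zeta=0\quad(m=1,\dots,M),\qquad \sum_m\alpha^me^{\eta_m}=e^{h_1(t,\cdot)-h_1(t_0,\cdot)}.$$
At $t=t_0$ it has the zero solution. Its linearization there is
$$(\eta,\zeta)\mapsto\Big((-a_m\eta_m-\zeta)_m,\ \sum_m\alpha^m\eta_m\Big).$$
This operator is invertible, since solving for $(\eta,\zeta)$ requires division only by $a_m\ge1/N$ and by $\sum_m\alpha^m/a_m\ge1/N$.

The implicit function theorem gives an analytic solution $(\eta(t),\zeta(t))$ near $t_0$. The allocation $\bar\pi^me^{\eta_m(t)}$ sums to $e^{h(t,\cdot)}$, and its weighted marginal utilities all equal $k(t_0,\cdot)e^{\zeta(t)}$. By uniqueness in (2), this common value is $k(t,\cdot)$. ∎

## 6. An analytic Feynman–Kac formula

**Lemma 3.** *Let $\beta\in\mathcal A$, $f\in\mathcal A_{\exp}$ and $g\in\mathrm{Lip}_{\exp}$. Put*
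$$D_t=e^{\int_0^t\beta(s,X_s)ds},\qquad R_t=\mathbb E\Big[D_1g(X_1)+\int_t^1D_sf(s,X_s)\,ds\ \Big|\ \mathcal F_t\Big].$$
*Let $\rho(x)=e^{-\nu\sqrt{1+|x|^2}}$ with $\nu$ sufficiently large. Then there is a function $v(t,x)$ with $v(1,\cdot)=g$ such that:*

1. *The map $t\mapsto\rho v(t,\cdot)\in H^1$ is continuous on $[0,1]$ and analytic on $(0,1)$.*
2. *We have $R_t=D_tv(t,X_t)$, $dt\otimes\mathbb P$-a.e., and*
$$dR_t=-D_tf(t,X_t)\,dt+D_t(\nabla v\,\sigma)(t,X_t)\,dW_t.$$

*Proof.* Take $\nu$ larger than the constants $N$ associated with $f$ and $g$. Then $\rho f$, $\rho g$ and $\nabla(\rho g)$ decay exponentially, and $t\mapsto\rho f(t,\cdot)$ is bounded and analytic in $L_2(\mathbb R^d)$. Define
$$A(t)z=\rho\,\Big(\tfrac12\operatorname{tr}(\sigma\sigma^*\nabla^2)+b\cdot\nabla+\beta\Big)(z/\rho).$$
The principal part of $A$ is $\frac12\operatorname{tr}(\sigma\sigma^*\nabla^2)$. All its coefficients lie in $\mathcal A$, because $\rho\nabla\rho^{-1}$ and $\rho\nabla^2\rho^{-1}$ are bounded. By (F3) and (F4),
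$$T:W^{1,2}_2\to L_2\times H^1,\qquad Tz=(-\partial_tz-Az,\ z(1)),$$
is an isomorphism. Set $z=T^{-1}(\rho f,\rho g)$ and $v=z/\rho$. The continuity in assertion 1 is (F4).

*Analyticity.* Fix $t_0\in(0,1)$ and $\chi\in C_c^\infty(0,1)$ with $\chi(t_0)=1$. For small $|s|$, the map $\tau_s(t)=t+s\chi(t)$ is a diffeomorphism of $[0,1]$ fixing the endpoints. The function $z_s(t)=z(\tau_s(t))$ lies in $W^{1,2}_2$ and satisfies
$$T_sz_s=\big(\tau_s'\,\rho f(\tau_s,\cdot),\ \rho g\big),\tag{5}$$
where $T_s$ is $T$ with $A(t)$ replaced by $\tau_s'(t)A(\tau_s(t))$.

If $\phi$ is a bounded analytic map from $(0,1)$ to a Banach space, then $\|\phi^{(n)}(t)\|\le N^{n+1}n!$ on the compact support of $\chi$. Hence, for small $|s|$,
$$\phi(\tau_s(t))=\sum_{n\ge0}s^n\,\frac{\chi(t)^n\phi^{(n)}(t)}{n!}\qquad\text{uniformly in }t\in(0,1).$$
Apply this to $\rho f$ and to the coefficients of $A$. It shows that the right side of (5) is analytic in $s$, and that $T_s$ is analytic in operator norm.

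Since $T_0=T$ is invertible, the Neumann series shows that $T_s^{-1}$ is analytic near $s=0$. Therefore so is $s\mapsto z_s\in W^{1,2}_2$. By (F4), the map $s\mapsto z_s(t_0)=z(t_0+s)\in H^1$ is analytic near $0$. This proves assertion 1.

*Representation.* We apply the ordinary Itô formula to smooth approximations of $v$. Let $p=4(d+1)$. By the Cauchy–Schwarz inequality, (F2) and the exponential moments of $X^*$,
$$\mathbb E\int_0^1|(\phi/\rho)(t,X_t)|^2\,dt\le N\|\phi\|_{L_p}^2.\tag{6}$$

Choose $\gamma_n\in C_c^\infty(\mathbb R^d)$ converging to $\rho g$ both uniformly and in $H^1$. The function
$$T^{-1}(\rho f,\gamma_n)-\gamma_n=T^{-1}(\rho f+A\gamma_n,0)$$
vanishes at $t=1$ and, by (F3), lies in $W^{1,2}_2\cap W^{1,2}_p$. Approximate it within $1/n$ in both norms by a smooth compactly supported function vanishing at $t=1$, and add $\gamma_n$ back. This gives $z^n\in C_c^\infty([0,1]\times\mathbb R^d)$ with
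$$Tz^n=(\phi_n,\gamma_n),\qquad \phi_n\to\rho f\ \text{ in }L_2\cap L_p.$$
In particular, $z^n\to z$ in $W^{1,2}_2$.

For $v_n=z^n/\rho$, Itô's formula gives
$$D_tv_n(t,X_t)+\int_0^tD_s(\phi_n/\rho)(s,X_s)\,ds=v_n(0,X_0)+\int_0^tD_s(\nabla v_n\,\sigma)(s,X_s)\,dW_s.$$
These processes are square-integrable martingales. By (6) and the uniform convergence of $\gamma_n$, their terminal values converge in $L_2(\mathbb P)$ to that of the martingale $R_t+\int_0^tD_sf(s,X_s)\,ds$. Hence the martingales, and by Itô's isometry their integrands, converge in $L_2(dt\otimes\mathbb P)$.

Along a subsequence, $(v_n,\nabla v_n)\to(v,\nabla v)$ Lebesgue-a.e. By (F2), this convergence also holds at $(t,X_t)$, $dt\otimes\mathbb P$-a.e. This identifies the limits and proves assertion 2. ∎

## 7. Completeness and proof of the theorem

**Lemma 4.** *For every $w\in\Sigma^\circ$, the market $(B(w),S(w))$ is complete.*

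*Proof.* We omit $w$. By Lemma 2, we may apply Lemma 3, with a common weight $\rho$, to the triples
$$(\beta,f,g)=(q-r,\ 0,\ KG)\quad(j=0),\qquad (\beta,f,g)=(p^j-r,\ kf^j,\ KGF^j)\quad(j=1,\dots,J).$$
Denote the resulting objects by $D^j,R^j,v^j$. Then $R^0=Y$, and for $j\ge1$ Bayes' formula gives
$$S^j_t=\int_0^t\frac{\theta^j_s}{B_s}\,ds+\frac1{Y_t}\,\mathbb E\Big[P_1\Theta^j+\int_t^1P_s\theta^j_s\,ds\ \Big|\ \mathcal F_t\Big]=\int_0^t\frac{\theta^j_s}{B_s}\,ds+\frac{R^j_t}{R^0_t}.$$
By Itô's formula, $dS=\delta\,dt+\Gamma\,dW$ for some drift $\delta$, where the $j$th row of $\Gamma$ is
$$\Gamma^j_t=\frac{D^0_tD^j_t}{Y_t^2}\,(\Xi^j\sigma)(t,X_t),\qquad \Xi^j:=v^0\nabla v^j-v^j\nabla v^0.$$
At maturity, $\Xi^j(1,\cdot)=(KG)^2\nabla F^j$. So by (H2), the function $\Delta=\det(\Xi^*\Xi)$ satisfies $\Delta(1,x)>0$ for a.e. $x$. We show that $\Delta>0$ a.e. on $(0,1)\times\mathbb R^d$.

The function $\Delta$ is a polynomial in $\mathbf v=(v^j,\nabla v^j)_{j=0}^J$. By Lemma 3, $t\mapsto\rho\mathbf v(t,\cdot)\in L_2$ is continuous on $[0,1]$ and analytic on $(0,1)$.

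We first choose a version of $\mathbf v$ that is analytic in $t$ for a.e. $x$. If $\sum_n\|a_n\|_{L_2}\varepsilon^n<\infty$, then $\sum_n|a_n(x)|\varepsilon^n<\infty$ for a.e. $x$. So each local Taylor series gives such a version on an interval. Countably many of these intervals cover $(0,1)$. For a.e. $x$, the versions agree at the rational points of the overlaps, and hence on the overlaps. They therefore combine into one jointly measurable version.

By continuity in $L_2$, there is a sequence $t_n\uparrow1$ with $\mathbf v(t_n,x)\to\mathbf v(1,x)$ for a.e. $x$. Thus, for a.e. $x$, the analytic function $\Delta(\cdot,x)$ is not identically zero on $(0,1)$, and so it has at most countably many zeros. Fubini's theorem gives $\Delta>0$ a.e. By (F2), $\Gamma$ has rank $d$, $dt\otimes\mathbb P$-a.e.

By (F1), the density process of any equivalent martingale measure is a stochastic exponential $\mathcal E(\int\gamma\,dW)$. Girsanov's theorem forces $\delta+\Gamma\gamma=0$ a.e. Since $\Gamma$ is injective, this determines $\gamma$. Hence $\mathbb Q(w)$ is the only equivalent martingale measure. ∎

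**Proof of the Theorem.** Section 4 shows that all the objects are well defined and that $\emptyset\ne\mathcal W\subset\Sigma^\circ$.

Let $w\in\mathcal W$. The market $(B(w),S(w))$ is complete by Lemma 4. Its density process $Z=Y(w)/Y_0(w)$ satisfies $Z/B(w)=P(w)/Y_0(w)$. By Lemma 1, this market and $\pi(w)$ form a complete Radner equilibrium.

Conversely, let $((B,S),(c^m))$ be a complete Radner equilibrium with martingale measure $\mathbb Q$ and density process $Z$. By Lemma 1, $c^m=\pi^m(w)$ and $Z/B=\kappa P(w)$ for some $w\in\mathcal W$ and $\kappa>0$. At $t=1$ this reads $Z_1=\kappa P_1(w)\Psi$. Hence $Z=\kappa Y(w)$, which gives $\mathbb Q=\mathbb Q(w)$ and $B=B(w)$. Finally, $S$ and $S(w)$ are $\mathbb Q$-martingales with the same terminal value (1), so they coincide. ∎
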